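# Lenses and Sessions by Day Convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Román's *Monoidal Context Theory*: the universal property of monoidal lenses, and the adjunction between sessions and processes. The first reduces to a lifting property of Tambara modules. The second becomes an induction on a list of events, once sending is read as $X\otimes-$ and receiving as its right adjoint. As printed, the second theorem needs a correction concerning strictness. We explain why, and we prove the corrected statement.

## Introduction

### Two Universal Properties

A process with missing parts can be read as a context with holes, or as a party that exchanges messages. Román's thesis [Rom24] gives a universal property to each reading.

**Theorem A.** *Monoidal lenses over a monoidal category form a normal produoidal category. It is the free normalization of the cofree produoidal category of spliced arrows.*

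**Theorem B.** *Sessions over a strict symmetric monoidal category form the free message theory over it: $\mathsf{Session}\dashv\mathsf{Proc}$.*

The existing proof of Theorem A [EHR23, Rom24] builds its structure maps by coend calculus. It then constructs a normalization monad, proves it idempotent, and classifies its algebras. The existing proof of Theorem B uses a coherence theorem for message theories, free physical monoidal multicategories, polarization, polar shuffles, and string diagrams for effectful categories.

### Contributions

We prove both theorems without these intermediate results.

For Theorem A (Theorem 1.6), the key fact is that a double lax functor from a normal duoidal category to profunctors lifts uniquely to Tambara modules. The lift tensors elements with identities.

For Theorem B (Theorem 2.8), the key fact is that every symmetric monoidal closed category is a message theory. Spawning and linking are the unit and counit of $X\otimes-\dashv X\multimap-$, and a shuffle is an order in which to apply strengths. Sessions are the case of presheaves, and their freeness follows by removing one event at a time.

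### Conventions

Composition $(;)$ is in diagrammatic order. We omit associators and unitors, and we often write $XY$ for $X\otimes Y$. Categories of which we take presheaves or copresheaves are small. Besides the Yoneda lemma and Mac Lane's coherence theorem, we use the following classical facts.

- A promonoidal structure on $\mathbb V$ amounts to a monoidal structure on $[\mathbb V,\mathbf{Set}]$ that is cocontinuous in each variable [Day70].
- Presheaves on a symmetric monoidal category $\mathbb C$ form a symmetric monoidal closed category, and the Yoneda embedding is strong symmetric monoidal [Day70]. For $X\in\mathbb C$,
$$(X\otimes P)(A)=\int^{B}\mathbb C(A;XB)\times P(B),\qquad (X\multimap P)(A)=P(XA).\tag{D}$$
- The Kleisli category of a strong monad on a symmetric monoidal category is symmetric premonoidal, and the morphisms of the base are central in it [PR97].

## 1. Monoidal Lenses

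We translate Theorem A into a statement about profunctors, where everything can be checked on elements.

### 1.1. Produoidal Categories via Copresheaves

A *duoidal category* [AM10] has two monoidal structures, $(\otimes,J)$ and $(\lhd,N)$, and natural interchangers
$$\psi_2\colon(P\lhd Q)\otimes(P'\lhd Q')\to(P\otimes P')\lhd(Q\otimes Q'),$$
$$\psi_0\colon J\to J\lhd J,\qquad \varphi_2\colon N\otimes N\to N,\qquad \varphi_0\colon J\to N.$$
The axioms make $N$ a $\otimes$-monoid, make $J$ a $\lhd$-comonoid, and make $\psi_2$ compatible with the associators and unitors. The category is *normal* if $\varphi_0$ is invertible. A *double lax functor* is lax monoidal for both structures and commutes with the interchangers.

A *produoidal category* $\mathbb V$ is defined in the same way from two promonoidal structures. An expression $e$ in the tensors and units then denotes a composite profunctor $\mathbb V(e(x_1,\dots,x_n);z)$. The binary ones are called *joins*. A *produoidal functor* is a functor with natural maps on joins and units that preserve associators, unitors and interchangers. Write $yx=\mathbb V(x;-)$.

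**Lemma 1.1.** *Produoidal structures on $\mathbb V$ amount to duoidal structures on $[\mathbb V,\mathbf{Set}]$ whose tensors are cocontinuous in each variable. Produoidal structures on a functor $F\colon\mathbb V\to\mathbb W$ are in bijection with double lax structures on the restriction $F^*\colon[\mathbb W,\mathbf{Set}]\to[\mathbb V,\mathbf{Set}]$, compatibly with composition.*

*Proof.* Under Day's correspondence, $\mathbb V(e(x_1,\dots,x_n);-)=e(yx_1,\dots,yx_n)$. A functor cocontinuous in each variable is the left Kan extension of its restriction to representables. Natural transformations out of it can therefore be defined and compared on representables. This proves the first claim.

An element of $e(F^*P_1,\dots,F^*P_n)(z)$ is an element of $\mathbb V(e(\vec x);z)$ together with elements of the sets $P_i(Fx_i)$, up to dinaturality. The Yoneda lemma in each $P_i$ thus gives a bijection between natural maps
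$$e(F^*P_1,\dots,F^*P_n)\to F^*e'(P_1,\dots,P_n)\quad\text{and}\quad \mathbb V(e(\vec x);z)\to\mathbb W(e'(F\vec x);Fz),$$
which respects composition. When $e=e'$ is a single tensor or unit, this matches the data of the two notions. When $e$ and $e'$ are the source and target of a structure map, it matches their axioms. ∎

### 1.2. Profunctors and Tambara Modules

Fix a monoidal category $(\mathbb C,\otimes,I)$ and let $\mathbf{Prof}=[\mathbb C^{op}\times\mathbb C,\mathbf{Set}]$. Write $p\colon A\rightsquigarrow B$ for $p\in P(A,B)$. This category has two standard monoidal structures, both cocontinuous in each variable.

- The composite $P\lhd Q$ has elements $p\lhd q$, for $p\colon A\rightsquigarrow B$ and $q\colon B\rightsquigarrow C$, subject to $(p;f)\lhd q=p\lhd(f;q)$. Its unit is $N=\mathbb C(-;-)$.
- The convolution $P\otimes Q$ is generated by elements $p\parallel q\colon AA'\rightsquigarrow BB'$, natural in $p\colon A\rightsquigarrow B$ and $q\colon A'\rightsquigarrow B'$. Its unit $J$ is free on one element $u\colon I\rightsquigarrow I$.

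We define the interchangers by
$$\psi_2\big((p\lhd q)\parallel(p'\lhd q')\big)=(p\parallel p')\lhd(q\parallel q'),$$
$$\psi_0(u)=u\lhd u,\qquad\varphi_2(f\parallel g)=f\otimes g,\qquad\varphi_0(u)=\mathrm{id}_I.$$

A *Tambara module* is a bimodule for the $\otimes$-monoid $N$. Identities generate $N$, so the actions are determined by those of the identities $\mathrm{id}_M$, which we write $M\cdot p$ and $p\cdot M$.

Like any such category of bimodules, the category $\mathbf{Tamb}$ is monoidal with unit $N$. Its tensor $P\otimes_NQ$ is the quotient of $P\otimes Q$ by $(p\cdot M)\parallel q=p\parallel(M\cdot q)$. The structure $(\lhd,N)$ also lifts to $\mathbf{Tamb}$, by $M\cdot(p\lhd q)=(M\cdot p)\lhd(M\cdot q)$ and its mirror image.

**Lemma 1.2.** *These formulas make $\mathbf{Prof}$ duoidal. With $u=\mathrm{id}_I$, they make $\mathbf{Tamb}$ normal duoidal, with tensors cocontinuous in each variable. The forgetful functor $U\colon\mathbf{Tamb}\to\mathbf{Prof}$ is double lax.*

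*Proof.* The map $\psi_2$ is well defined by naturality of $\parallel$. In $\mathbf{Tamb}$, it respects the actions and the quotient because $M$ acts on both factors of $p\lhd q$. There, $\varphi_0$ is the identity, $\varphi_2$ is a unitor, and $\psi_0$ is an inverse unitor.

In both categories, the two sides of each axiom agree on generators. The table lists the cases up to mirror image.

| Axiom | Generator | Image under both sides |
|---|---|---|
| $\otimes$-associator | $(p\lhd q)\parallel(p'\lhd q')\parallel(p''\lhd q'')$ | $(p\parallel p'\parallel p'')\lhd(q\parallel q'\parallel q'')$ |
| $\lhd$-associator | $(p\lhd q\lhd r)\parallel(p'\lhd q'\lhd r')$ | $(p\parallel p')\lhd(q\parallel q')\lhd(r\parallel r')$ |
| $\otimes$-unitor | $u\parallel(p\lhd q)$ | $p\lhd q$ |
| $\lhd$-unitor | $(\mathrm{id}\lhd p)\parallel(\mathrm{id}\lhd p')$ | $p\parallel p'$ |
| monoid laws | $f\parallel g\parallel h$, and $u\parallel f$ | $f\otimes g\otimes h$, and $f$ |
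| comonoid laws | $u$ | $u\lhd u\lhd u$, and $u$ |

Colimits of bimodules are computed in $\mathbf{Prof}$, which gives cocontinuity. The functor $U$ is strict for $\lhd$. It is lax for $\otimes$ through the quotient maps and $\varphi_0$. It commutes with the interchangers because they have the same formulas on both sides. ∎

### 1.3. Spliced Arrows and Lenses

By Lemma 1.1, $\mathbf{Prof}$ makes $\mathbb C^{op}\times\mathbb C$ a produoidal category, $\mathsf{mSplice}(\mathbb C)$. For $x=(X,Y)$ and $x'=(X',Y')$, its joins are the *spliced arrows*
$$(yx\lhd yx')(A,B)=\mathbb C(A;X)\times\mathbb C(Y;X')\times\mathbb C(Y';B),$$
$$(yx\otimes yx')(A,B)=\mathbb C(A;XX')\times\mathbb C(YY';B).$$
Its units are $\mathbb C(A;B)$ and $\mathbb C(A;I)\times\mathbb C(I;B)$.

**Proposition 1.3.** *Spliced arrows are cofree: the functor $\mathsf{mSplice}$, defined on monoidal categories and strict monoidal functors, has a left adjoint.*

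*Proof.* The unit $J$ is representable, and so is a convolution of representables. Hence, on representables, every structure map lands in a $\lhd$-product of representables, whose elements are tuples of morphisms of $\mathbb C$.

A produoidal functor $\mathbb B\to\mathsf{mSplice}(\mathbb C)$ is therefore a family of objects and morphisms of $\mathbb C$, subject to equations between their composites and tensors. These generators and equations depend only on $\mathbb B$. The monoidal category they present is the value of the left adjoint at $\mathbb B$. ∎

Let $L_x=N\otimes yx\otimes N$ be the free Tambara module on a hole $\square\colon X\rightsquigarrow Y$. Its elements $f;(M\cdot\square\cdot M');g$ are the *monoidal lenses*,
$$L_x(A,B)=\int^{M,M'}\mathbb C(A;MXM')\times\mathbb C(MYM';B).$$
Lenses form a category, with $\mathsf{mLens}(\mathbb C)(x;z)=L_x(z)$ and composition by substitution into the hole. The functor $\iota\colon\mathsf{mSplice}(\mathbb C)\to\mathsf{mLens}(\mathbb C)$ is the identity on objects and sends $(f,g)$ to $f;\square;g$.

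**Proposition 1.4.** *We have $[\mathsf{mLens}(\mathbb C),\mathbf{Set}]\cong\mathbf{Tamb}$, with $\iota^*=U$. Consequently, lenses form a normal produoidal category and $\iota$ is a produoidal functor.*

*Proof.* Tambara modules are the algebras of the monad $N\otimes-\otimes N$. By cocontinuity,
$$(N\otimes P\otimes N)(z)=\int^xP(x)\times L_x(z).$$
An algebra is thus an action of lenses on the sets $P(x)$, and the algebra laws say that this action is functorial. The rest follows from Lemmas 1.1 and 1.2. ∎

Both units of $\mathsf{mLens}(\mathbb C)$ are $N$. Its joins are
$$L_x\lhd L_{x'}=(N\otimes yx\otimes N)\lhd(N\otimes yx'\otimes N),\qquad L_x\otimes_NL_{x'}=N\otimes yx\otimes N\otimes yx'\otimes N.$$
These are the profunctors that define $\mathsf{Nor}(\mathsf{mSplice}(\mathbb C))$ in [Rom24]. By Yoneda reduction, their values at $(A,B)$ are the lenses with two holes:
$$\int^{M_1,\dots,M_4}\mathbb C(A;M_1XM_2)\times\mathbb C(M_1YM_2;M_3X'M_4)\times\mathbb C(M_3Y'M_4;B),$$
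$$\int^{M_1,M_2,M_3}\mathbb C(A;M_1XM_2X'M_3)\times\mathbb C(M_1YM_2Y'M_3;B).$$

### 1.4. Lenses are the Free Normalization

**Lemma 1.5** (Lifting). *Let $\mathbb E$ be a normal duoidal category. Every double lax functor $G\colon\mathbb E\to\mathbf{Prof}$ lifts along $U$ to a unique double lax functor $\mathbb E\to\mathbf{Tamb}$.*

*Proof.* Identify the two units of $\mathbb E$ along $\varphi_0$. The monoid and comonoid laws then make $\varphi_2$ a unitor and $\psi_0$ an inverse unitor. Write the four structure maps of $G$ on elements as
$$p\parallel q\in G(P\otimes Q),\qquad u\in GJ,\qquad p\lhd q\in G(P\lhd Q),\qquad [f]\in GN.$$
The two operations are associative and unital. Compatibility with $\varphi_0$ and $\varphi_2$ says that $u=[\mathrm{id}_I]$ and $[f]\parallel[g]=[f\otimes g]$.

*Uniqueness.* A lift has the same operations $\parallel$, $\lhd$ and $[-]$ as $G$. Compatibility with $\varphi_0$ forces its remaining structure map, $N\to GJ$, to be $[-]$. Its unit laws then force the actions to be
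$$f\cdot p=[f]\parallel p,\qquad p\cdot f=p\parallel[f].$$

*Existence.* Take these as definitions. Since $[-]$ is a monoid map and $\parallel$ is natural, associative and unital, each $GP$ becomes a bimodule, functorially in $P$. For the same reason, $[-]$ is a bimodule map and $\parallel$ descends to a bimodule map on $GP\otimes_NGQ$. It remains to see that $\lhd$ is a bimodule map:
$$(M\cdot p)\lhd(M\cdot q)\overset{(i)}{=}G\psi_2\big(([\mathrm{id}_M]\lhd[\mathrm{id}_M])\parallel(p\lhd q)\big)\overset{(ii)}{=}G\psi_2\big(G\psi_0[\mathrm{id}_M]\parallel(p\lhd q)\big)\overset{(iii)}{=}M\cdot(p\lhd q).$$
Step *(i)* is compatibility of $G$ with $\psi_2$. Step *(ii)* holds because $\psi_0$ is an inverse unitor. Step *(iii)* is the $\otimes$-unitor axiom of $\mathbb E$. The right action is symmetric. On generators, the axioms of the lifted functor are those of $G$. ∎

**Theorem 1.6** (Theorem A). *Monoidal lenses form a normal produoidal category, and every produoidal functor $F\colon\mathsf{mSplice}(\mathbb C)\to\mathbb W$ with $\mathbb W$ normal factors through $\iota$ by a unique produoidal functor. Thus $\mathsf{mLens}(\mathbb C)\cong\mathsf{Nor}(\mathsf{mSplice}(\mathbb C))$ is the free normalization of the cofree produoidal category over $\mathbb C$.*

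*Proof.* By Propositions 1.3 and 1.4, only the factorization remains. A lift of the functor $F^*$ along $\iota^*$ assigns to each lens $x\to z$, functorially, a function $P(Fx)\to P(Fz)$ natural in $P$. By the Yoneda lemma, this is a morphism $Fx\to Fz$. The lifts are therefore exactly the functors $H^*$ with $\iota;H=F$.

By Lemma 1.1, produoidal factorizations of $F$ correspond to double lax lifts of $F^*$. By Lemma 1.5, there is exactly one. ∎

### 1.5. Bibliography

Theorem 1.6 is due to Earnshaw, Hefford and Román [EHR23, Rom24], and Proposition 1.3 condenses their contour construction. Lemma 1.1 is the usual dictionary of Day convolution [Day70, BS13]. The duoidal structure of $\mathbf{Prof}$ appears in Street's work [Str12].

Tambara modules come from [Tam06], and Pastro and Street identified them with copresheaves on lenses [PS08]. Lemma 1.2 is an instance of Garner and López Franco's normalization by bimodules [GLF16]. This instance is noted in [EHR23, Appendix J] and used by Hefford and Wilson [HW24]. What we add is the derivation of freeness from Lemma 1.5. Wilson and Chiribella prove a different universal property, for lenses with a single hole [WC26].

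## 2. Sessions

We first derive a few equations that hold in every message theory. We then construct sessions in presheaves and prove their freeness by induction.

### 2.1. Message Theories

**Definition 2.1** ([Rom24]). A *message theory* $\mathbb M$ has a set of types, and a set $\mathbb M(\Gamma)$ for each word $\Gamma$ in the events $X^\bullet$ (send) and $X^\circ$ (receive), where $X$ is a type. It has a constant $\mathrm{nop}\in\mathbb M()$, an operation $\mathrm{shf}_\sigma\colon\mathbb M(\Gamma)\times\mathbb M(\Delta)\to\mathbb M(\sigma(\Gamma,\Delta))$ for each shuffle $\sigma$, and operations
$$\mathrm{lnk}_X\colon\mathbb M(\Gamma X^\bullet X^\circ\Delta)\to\mathbb M(\Gamma\Delta),\qquad \mathrm{spw}_X\colon\mathbb M(\Gamma\Delta)\to\mathbb M(\Gamma X^\circ X^\bullet\Delta).$$
The axioms are the following.

1. Shuffling is associative and commutative, with unit $\mathrm{nop}$. An iterated shuffle thus depends only on the resulting interleaving.
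2. Linking in an argument of a shuffle equals shuffling first, with the pair kept adjacent, and linking afterwards.
3. The same holds for spawning.
4. The composites $X^\circ\to X^\circ X^\bullet X^\circ\to X^\circ$ and $X^\bullet\to X^\bullet X^\circ X^\bullet\to X^\bullet$ of a spawn and a link are identities, in any context.
5. Links and spawns at disjoint positions commute.

For a list of types $A=X_1\dots X_n$, put $A^\bullet=X_1^\bullet\dots X_n^\bullet$ and $A^\circ=X_n^\circ\dots X_1^\circ$. Nested links remove $A^\bullet A^\circ$ and nested spawns insert $A^\circ A^\bullet$. We call these operations $\mathrm{lnk}_A$ and $\mathrm{spw}_A$. They satisfy (2), (3) and (5) by iteration. They also satisfy (4): for $A=A'X$, use (5) to perform the link of $X$ right after its spawn, cancel the two, and continue with $A'$.

A *message functor* $H\colon\mathbb M\to\mathbb M'$ assigns to each type $X$ a list of types $HX$. It has functions $\mathbb M(\Gamma)\to\mathbb M'(H\Gamma)$ that preserve the four operations, where $H\Gamma$ replaces $X^\bullet$ and $X^\circ$ by the blocks $(HX)^\bullet$ and $(HX)^\circ$.

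**Remark 2.2** (Strictness). The thesis states Theorem B for strict monoidal functors, and for message functors that send each type to a single type. Read literally, that statement fails. The terminal message theory then has one type, so its category of processes, defined below, has $\mathbb N$ as its set of objects. Thus $\mathsf{Proc}$ does not preserve the terminal object and is not a right adjoint. Moreover, the proposed unit is not strict, since the lists $[X\otimes Y]$ and $[X,Y]$ differ.

We therefore allow strong monoidal functors, and lists as values of types. Message theories, sessions and processes are unchanged. Theorem 2.8 gives the unique factorization claimed in the thesis for every strong functor, and in particular for every strict one.

### 2.2. Processes

Write $\mathbb M(A;\Gamma)=\mathbb M(A^\circ\Gamma)$, and call $A$ the *inputs*. Initial receives can be read as inputs:
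$$\mathbb M(A;K^\circ\Gamma)=\mathbb M(KA;\Gamma).$$
A *process* $f\colon A\to B$ is an element of $\mathbb M(A;B^\bullet)$. Let $\ast$ be the shuffle that concatenates. For $m\in\mathbb M(B;\Gamma)$, define
$$f\succ m=\mathrm{lnk}_B(f\ast m)\in\mathbb M(A;\Gamma),\qquad \mathrm{id}_A=\mathrm{spw}_A(\mathrm{nop}).$$

For $m\in\mathbb M(A;\Gamma)$ and $n\in\mathbb M(B;\Delta)$, let
$$m\otimes^\rho_\sigma n\in\mathbb M(\rho(A,B);\sigma(\Gamma,\Delta))$$
be the shuffle that interleaves the inputs by $\rho$ and the other events by $\sigma$. We name shuffles by their results, so commutativity reads $m\otimes^\rho_\sigma n=n\otimes^\rho_\sigma m$. An omitted index means concatenation, with the left argument first. Finally, put $s_{A,B}=\mathrm{id}_A\otimes^{AB}_{BA}\mathrm{id}_B$.

By (3), $\mathrm{id}_K\otimes m$ is $\mathrm{spw}_K(m)$, with the new events placed just after the inputs. In particular, $\mathrm{id}_A\otimes\mathrm{id}_B=\mathrm{id}_{AB}$.

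**Lemma 2.3.** *The following hold whenever they are well typed.*

- (a) $(f\succ g)\succ m=f\succ(g\succ m)$, $\ \mathrm{id}\succ m=m$, and $f\succ\mathrm{id}=f$.
- (b) $(f\otimes^\pi_\rho g)\succ(m\otimes^\rho_\sigma n)=(f\succ m)\otimes^\pi_\sigma(g\succ n)$.
- (c) $m\otimes_\sigma n=s_{A,B}\succ(n\otimes_\sigma m)$.
- (d) Links among the events after the inputs commute with $f\succ-$ and with $\mathrm{id}_K\otimes-$.
- (e) For $m\in\mathbb M(B;K^\circ\Gamma)$, we have $\mathrm{lnk}_K(\mathrm{id}_K\otimes m)=m$. Also $f\succ m=(\mathrm{id}_K\otimes f)\succ m$, where the last $m$ is read in $\mathbb M(KB;\Gamma)$.

*Lists of types and processes form a strict symmetric monoidal category $\mathsf{Proc}(\mathbb M)$, functorially in $\mathbb M$.*

*Proof.* (a) By (1), (2) and (5), both sides of the first equation apply the same links to $f\ast g\ast m$. The unit laws are (3) followed by (4).

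(b) By (1), the left side applies nested links to a shuffle of $f\ast m$ with $g\ast n$. Each link, in its turn, joins adjacent events of the same argument. Moving it into that argument by (2) yields the right side.

(c) This is (b) with $f$ and $g$ identities, since $n\otimes_\sigma m=m\otimes^{BA}_\sigma n$.

(d) This follows from (2) and (5).

(e) The first equation is (4). For the second, (3), (5) and (4) give
$$(\mathrm{id}_K\otimes f)\succ m=\mathrm{lnk}_K\mathrm{lnk}_B\mathrm{spw}_K(f\ast m)=\mathrm{lnk}_K\mathrm{spw}_K\mathrm{lnk}_B(f\ast m)=f\succ m.$$

Processes form a strict monoidal category by (a), (b) and (1). The laws of the symmetry are instances of (b):
$$(f\otimes g)\succ s_{A',B'}=f\otimes^{AB}_{B'A'}g=s_{A,B}\succ(g\otimes f),\qquad s_{A,B}\succ s_{B,A}=\mathrm{id}_{AB},$$
$$(s_{A,B}\otimes\mathrm{id}_C)\succ(\mathrm{id}_B\otimes s_{A,C})=(\mathrm{id}_A\otimes^{ABC}_{BAC}\mathrm{id}_{BC})\succ(\mathrm{id}_A\otimes^{BAC}_{BCA}\mathrm{id}_{BC})=s_{A,BC}.$$
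All this structure is built from the four operations, so message functors preserve it strictly. ∎

### 2.3. Closed Categories are Message Theories

Let $\mathbb V$ be a symmetric monoidal closed category, and choose a set of its objects as types. Put
$$T_{X^\bullet}=X\otimes-,\qquad T_{X^\circ}=X\multimap-,\qquad T_{e_1\dots e_n}P=T_{e_1}(\cdots T_{e_n}P),\qquad [\![\Gamma]\!]=T_\Gamma I.$$
The adjunction $T_{X^\bullet}\dashv T_{X^\circ}$ has unit $\eta\colon\mathrm{Id}\to T_{X^\circ X^\bullet}$ and counit $\varepsilon\colon T_{X^\bullet X^\circ}\to\mathrm{Id}$.

Each event has a natural *strength* $r^e\colon T_eP\otimes Q\to T_e(P\otimes Q)$. For $X^\bullet$ it is the identity, and for $X^\circ$ it is the transpose of $\varepsilon\otimes Q$. Strengths extend to words by $r^{e\Gamma}=r^e;T_er^\Gamma$. Transposing shows that
$$r_{P,I}=\mathrm{id},\qquad (r_{P,Q}\otimes R);r_{PQ,R}=r_{P,QR},\qquad r^{X^\bullet X^\circ};\varepsilon=\varepsilon\otimes Q,\qquad(\eta\otimes Q);r^{X^\circ X^\bullet}=\eta.$$
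The last two equations say that $\varepsilon$ and $\eta$ are *strong*. Conjugating $r^e$ by the symmetry gives $l^e\colon P\otimes T_eQ\to T_e(P\otimes Q)$.

For each shuffle, define $\mathrm{sh}_\sigma\colon[\![\Gamma]\!]\otimes[\![\Delta]\!]\to[\![\sigma(\Gamma,\Delta)]\!]$ by recursion. On two empty words it is $\mathrm{id}_I$. If $\sigma$ starts with the event $e$ and continues as $\tau$, then
$$\mathrm{sh}_\sigma=r^e;T_e\mathrm{sh}_\tau\ \text{ if $e$ comes from $\Gamma$},\qquad \mathrm{sh}_\sigma=l^e;T_e\mathrm{sh}_\tau\ \text{ if $e$ comes from $\Delta$}.$$

**Proposition 2.4.** *The sets $\mathbb M_{\mathbb V}(\Gamma)=\mathbb V(I;[\![\Gamma]\!])$ form a message theory, with*
$$\mathrm{nop}=\mathrm{id}_I,\qquad\mathrm{shf}_\sigma(m,n)=(m\otimes n);\mathrm{sh}_\sigma,\qquad\mathrm{lnk}(m)=m;T_\Gamma\varepsilon,\qquad\mathrm{spw}(m)=m;T_\Gamma\eta.$$

*Proof.* Axiom (4) is the triangle identities, and (5) is naturality of $\eta$ and $\varepsilon$.

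For (1), we use induction on the shuffle. The unit law follows from $r_{P,I}=\mathrm{id}$, and commutativity from the definition of $l$. For associativity, both bracketings of a triple shuffle pull the first $T_e$ out of its factor, and then apply a shorter triple shuffle under $T_e$. By naturality and associativity of $r$, they pull it out by the same map: move that factor to the front, apply $r_{P,QR}$, and move it back.

For (2) and (3), let $\theta\colon T_\Lambda\to T_{\Lambda'}$ be $\varepsilon$ or $\eta$. By commutativity, we may assume that it is applied in the first argument. Naturality of the strengths removes, one at a time, the events that precede the block $\Lambda$ in the shuffle. Once the block is first, the claim is
$$r^\Lambda;T_\Lambda\mathrm{sh}_\tau;\theta=(\theta\otimes[\![\Delta]\!]);r^{\Lambda'};T_{\Lambda'}\mathrm{sh}_\tau,$$
which holds because $\theta$ is natural and strong. ∎

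Let a list $A$ also denote its tensor in $\mathbb V$. The composite adjunction $A\otimes-=T_{A^\bullet}\dashv T_{A^\circ}$ has the nested spawn and link as its unit and counit, and these are again strong. Transposition gives a bijection
$$\mathbb M_{\mathbb V}(A;\Gamma)\cong\mathbb V(A;[\![\Gamma]\!]),\qquad m\mapsto\overline m=(A\otimes m);\varepsilon_A.$$

**Lemma 2.5.** *We have*
$$\overline{\mathrm{id}_A}=\mathrm{id}_A,\qquad\overline{f\succ m}=\overline f;\overline m,\qquad\overline{m\otimes_\sigma n}=(\overline m\otimes\overline n);\mathrm{sh}_\sigma.$$
*In particular, $\overline{f\otimes m}=\overline f\otimes\overline m$ for a process $f$, and $\overline{s_{A,B}}$ is the symmetry of $\mathbb V$.*

*Proof.* The first equation is a triangle identity. For the second, naturality and unitality of the strength give $f\ast m=f;T_{A^\circ B^\bullet}m$. Linking gives $f\succ m=f;T_{A^\circ}\overline m$, whose transpose is $\overline f;\overline m$.

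For the third, the shuffle pulls out $B^\circ$ first and $A^\circ$ next, so
$$m\otimes_\sigma n=n;T_{B^\circ}\big((m\otimes[\![\Delta]\!]);r^{A^\circ};T_{A^\circ}\mathrm{sh}_\sigma\big).$$
Transposing along $B$ gives $(m\otimes\overline n);r^{A^\circ};T_{A^\circ}\mathrm{sh}_\sigma$. Since $\varepsilon_A$ is strong, transposing along $A$ then gives $(\overline m\otimes\overline n);\mathrm{sh}_\sigma$.

Finally, $r$ is the identity on sends. Concatenating $A^\bullet$ with $\Delta$ is therefore the identity, and by commutativity the opposite concatenation is the symmetry. ∎

### 2.4. Sessions as Presheaves

Let $\mathbb C$ be a strict symmetric monoidal category. Freely adjoin generators $!_X\colon X\to I$ and $?_X\colon I\to X$ to obtain a symmetric premonoidal category in which the morphisms of $\mathbb C$ remain central. In [Rom24], a *session* of type $\Gamma$ is a morphism $I\to I$ of this category whose generators, in order, spell $\Gamma$.

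From now on, $\mathbb V$ is the category of presheaves on $\mathbb C$, and the types are the objects of $\mathbb C$.

**Lemma 2.6.** *The morphisms $A\to I$ whose generators spell $\Gamma$ are in bijection with $[\![\Gamma]\!](A)$.*

*Proof.* Define a map $\kappa$ out of $[\![\Gamma]\!](A)$ by recursion, following (D). For the empty word, $\kappa$ is the inclusion of $\mathbb C(A;I)$. For $X^\circ\Gamma$ and $X^\bullet\Gamma$, respectively, it is
$$m\mapsto(?_X\otimes A);\kappa(m),\qquad [f,m]\mapsto f;(!_X\otimes B);\kappa(m).$$
Centrality of $\mathbb C$ makes $\kappa$ well defined and natural in $A$.

The image of $\kappa$ contains $\mathrm{id}_I$. It is closed under precomposition with morphisms of $\mathbb C$, with $?_X\otimes A$, and with $!_X\otimes A$. These generate the category, because symmetries move all whiskering to the right. Hence $\kappa$ is surjective.

By (D), each $T_\Gamma$ preserves coproducts. So $\coprod_\Gamma T_\Gamma$ is a strong monad, with concatenation of words as its multiplication. In its Kleisli category, interpret $!_X$ as $\mathrm{id}\colon X\to T_{X^\bullet}I$ and $?_X$ as $\eta\colon I\to T_{X^\circ}X$. Precomposing with $?_X\otimes A$ is then currying, and precomposing with $!_X\otimes B$ is $X\otimes-$. By induction, $\kappa(m)$ is interpreted as $m$. Hence $\kappa$ is injective. ∎

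Sessions of type $\Gamma$ are thus the elements of $[\![\Gamma]\!](I)=\mathbb M_{\mathbb V}(\Gamma)$, and we identify $\mathsf{Session}(\mathbb C)$ with $\mathbb M_{\mathbb V}$. Read through $\kappa$, the operations are those of [Rom24]. A shuffle runs two sessions side by side and orders their generators, a spawn inserts $?_X;!_X$, and a link replaces $!_X;?_X$ by $\mathrm{id}_X$.

**Corollary 2.7.** *Let $\mathbb S=\mathsf{Session}(\mathbb C)$.*

- (a) *The category $\mathsf{Proc}(\mathbb S)$ has lists as objects and hom-sets $\mathbb C(\bigotimes A;\bigotimes B)$, with the structure inherited from $\mathbb C$. Singleton lists give a strong symmetric monoidal equivalence $\mathsf{in}\colon\mathbb C\to\mathsf{Proc}(\mathbb S)$.*
- (b) *Every element of $\mathbb S(A;X^\bullet\Gamma)$ has the form $f\succ(\mathrm{id}_X\otimes m)$, with $f\colon A\to XB$ and $m\in\mathbb S(B;\Gamma)$. The pair $(f,m)$ is unique up to the equivalence generated by*
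$$(f\succ(\mathrm{id}_X\otimes g),\,m)\sim(f,\,g\succ m).$$

*Proof.* By Lemma 2.5, (a) says that the Yoneda embedding is fully faithful and strong symmetric monoidal. Likewise, (b) is the first formula of (D), with the coend taken over the equivalent category $\mathsf{Proc}(\mathbb S)$. ∎

### 2.5. Sessions are Left Adjoint to Processes

**Theorem 2.8** (Theorem B). *For every message theory $\mathbb M$ and every strong symmetric monoidal functor $F\colon\mathbb C\to\mathsf{Proc}(\mathbb M)$, there is a unique message functor $H\colon\mathsf{Session}(\mathbb C)\to\mathbb M$ with $\mathsf{in};\mathsf{Proc}(H)=F$. That is, $\mathsf{Session}\dashv\mathsf{Proc}$. Moreover, $H$ sends types to single types exactly when $F$ sends objects to single types.*

*Proof.* On types we must take $HX=FX$, which gives the last claim.

By Corollary 2.7(a), $F$ extends along $\mathsf{in}$ to a unique strict symmetric monoidal functor on $\mathsf{Proc}(\mathbb S)$. The extension sends a list $X_1\dots X_n$ to $FX_1\dots FX_n$. It sends $f\colon A\to B$ to $\mu_A\succ Ff\succ\mu_B^{-1}$, where $\mu$ is the comparison isomorphism of $F$. Call this extension $F$ again. We need a unique $H$ with $\mathsf{Proc}(H)=F$.

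*Construction and uniqueness.* We define $H\colon\mathbb S(A;\Gamma)\to\mathbb M(FA;F\Gamma)$ by induction on $\Gamma$, for all $A$ at once, so that
$$H(f\succ m)=Ff\succ Hm.\tag{N}$$

- On the empty word, the elements are processes, and we put $H=F$.
- On $\mathbb S(A;X^\circ\Gamma)=\mathbb S(XA;\Gamma)$, we use the map already defined. Equation (N) follows from Lemma 2.3(e) in both theories.
- On $\mathbb S(A;X^\bullet\Gamma)$, we put
$$H\big(f\succ(\mathrm{id}_X\otimes m)\big)=Ff\succ(\mathrm{id}_{FX}\otimes Hm).$$
This respects the relation of Corollary 2.7(b), by Lemma 2.3(a,b) and (N) for $\Gamma$. Equation (N) follows from associativity.

By the second clause, $H$ does not depend on how many initial receives are read as inputs. The first and third give $H(\mathrm{id}_B)=\mathrm{id}_{FB}$, so $Hf=H(f\succ\mathrm{id}_B)=Ff$ for every process. Any message functor extending $F$ satisfies the three clauses, which proves uniqueness. It remains to check that $H$ preserves the operations, and it preserves $\mathrm{nop}$ by the first clause.

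*Shuffles.* We prove $H(m\otimes_\sigma n)=Hm\otimes_\sigma Hn$ by induction on the length of $\sigma$. Taking no inputs then gives preservation of $\mathrm{shf}_\sigma$. If $\sigma$ is empty, the equation says that $F$ preserves tensors. Otherwise, by Lemma 2.3(c) and (N), we may assume that the first event belongs to $m$. Let $\tau$ be the rest of the shuffle.

If that event is a receive, read it as an input. Both sides are then instances of the claim for $\tau$. If it is a send, write $m=f\succ(\mathrm{id}_X\otimes m')$. Lemma 2.3(b) and axiom (1) give
$$m\otimes_\sigma n=(f\otimes\mathrm{id})\succ\big(\mathrm{id}_X\otimes(m'\otimes_\tau n)\big).$$
The same equation holds in $\mathbb M$ for $Hm=Ff\succ(\mathrm{id}_{FX}\otimes Hm')$ and $Hn$. The claim follows from the third clause and the induction hypothesis.

*Spawns.* By axiom (3), a spawn is a shuffle with $\mathrm{id}_X$. Both are preserved.

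*Links.* Let $m\in\mathbb S(A;\Gamma X^\bullet X^\circ\Delta)$, and use induction on $\Gamma$. If $\Gamma$ starts with a receive, read it as an input. Otherwise the first event is a send, so $m=f\succ(\mathrm{id}_Y\otimes m')$. Lemma 2.3(d,e) gives
$$\mathrm{lnk}_X(m)=\begin{cases}f\succ(\mathrm{id}_Y\otimes\mathrm{lnk}_X(m'))&\text{if $\Gamma$ is nonempty,}\\ f\succ m'&\text{if $\Gamma$ is empty.}\end{cases}$$
In the second case $Y=X$, and the first event of $m'$ is read as an input. The same equations hold in $\mathbb M$ for $Hm$. The first case now follows by induction, and the second from (N). ∎

### 2.6. Bibliography

Message theories, their processes and the adjunction are Román's [Rom24]. So are the correspondence in Lemma 2.6 and the idea of defining $H$ by cutting a session into processes. Boisseau, Nester and Román prove a related coend formula [BNR22]. Sending and receiving already appear as adjoints in Nester's free cornering [Nes21], for which Nester and Voorneveld give a related term calculus [NV26].

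Reading a send as a tensor and a receive as a linear implication is standard in session types [CP10]. Kissinger and Uijlen describe combs by iterated implications [KU17]. Strengths go back to Kock [Koc72], and $\coprod_\Gamma T_\Gamma$ is a linear form of Moggi's monads for interactive input and output [Mog91]. The passage from strong to strict functors is the usual strictification by lists [JS93]. What we add is Proposition 2.4, and the induction that replaces coherence and polar shuffles.

## Conclusions

Both universal properties follow from elementary computations in categories of set-valued functors. The thesis also normalizes arbitrary produoidal categories and describes all derived operations of a message theory by polar shuffles. Those results are of independent interest and are not reproved here, since neither main theorem needs them.
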